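\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\title{Day convolution for arbitrary $\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\bC}{\mb{C}}
\newcommand{\bD}{\mb{D}}
\newcommand{\bE}{\mb{E}}
\newcommand{\bM}{\mb{M}}
\newcommand{\bO}{\mb{O}}
\newcommand{\bP}{\mb{P}}
\newcommand{\bT}{\mb{T}}
\newcommand{\bV}{\mb{V}}
\newcommand{\bY}{\mb{Y}}
\newcommand{\Top}{\mb{Top}}
\newcommand{\Comm}{\mb{Comm}}
\newcommand{\Triv}{\mb{Triv}}
\newcommand{\iy}{\infty}
\newcommand{\ot}{\otimes}
\newcommand{\X}{\times}
\newcommand{\bu}{\bullet}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}

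\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{exm}[subsection]{Example}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{ntn}[subsection]{Notation}
\newtheorem{obs}[subsection]{Observation}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{rec}[subsection]{Recollection}
\newtheorem{thm}[subsection]{Theorem}

\begin{document}
\maketitle

\begin{abstract}
For $\iy$-operads $\bC$ and $\bD$, with $\bC$ small, we determine exactly when $\Fun(\bC,\bD)$ is a cocomplete symmetric monoidal $\iy$-category under Day convolution, with tensor product preserving colimits in each variable. Outside two degenerate cases, this happens if and only if $\bD$ has the same property and the composition maps of $\bC$ become equivalences on tensoring with the unit of $\bD$. In particular, $\bC$ need not be promonoidal. For every pair $(\bC,\bD)$, we also construct a Day convolution operad on an explicit full subcategory of $\Fun(\bC,\bD)$.
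\end{abstract}

\section{Introduction}

Day's convolution product \cite{Day70} is a tensor product of functors whose commutative monoids are the lax symmetric monoidal functors. Call a symmetric monoidal $\iy$-category \emph{distributive} if it has small colimits and its tensor product preserves them in each variable. For $\bC$ small symmetric monoidal and $\bD$ distributive, Glasman \cite{Gla} made $\Fun(\bC,\bD)$ into a distributive symmetric monoidal $\iy$-category with the expected commutative algebras. Lurie \cite[\S 2.2.6]{HA} characterized this structure by the universal property
\[\Alg_\bP(\Fun(\bC,\bD)^\ot)\simeq\Alg_{\bP\X\bC}(\bD)\qquad\text{for all $\iy$-operads $\bP$.}\]
This property makes sense for any two $\iy$-operads $\bC$ and $\bD$, and we take it as the definition of Day convolution.

The hypothesis on $\bC$ has since been relaxed. Composition in an $\iy$-operad $\bC$ gives \emph{grafting maps}
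\[\int^{c\in\bC}\bC(a_1,\dots,a_n;c)\X\bC(c,b_1,\dots,b_k;d)\to\bC(a_1,\dots,a_n,b_1,\dots,b_k;d),\]
and $\bC$ is called \emph{flat}, or \emph{promonoidal}, if they are all equivalences. Day convolution with flat source was constructed by Barwick, Glasman and Shah \cite{BGS}, by Hinich \cite[\S 2.8]{Hin} and by Shah \cite{Sha}. Recently Blom, Loubaton and Ruit \cite{BLR} proved, within a theory covering many algebraic patterns, that $\bC$ must be flat if $\Fun(\bC,\bD)^\ot$ is to exist for \emph{every} $\bD$. For ordinary multicategories this is due to Pisani \cite{Pis}, with generalizations in \cite{CT,FL}. These results leave open which individual pairs $(\bC,\bD)$ admit a Day convolution.

Our main result, Theorem \ref{main}, identifies the pairs for which the conclusion of Glasman's theorem holds. Suppose that $\bC$ is small and nonempty and that the underlying $\iy$-category of $\bD$ is not a point. Then \emph{$\Fun(\bC,\bD)^\ot$ exists and is a distributive symmetric monoidal $\iy$-category if and only if $\bD$ is one and every grafting map of $\bC$ becomes an equivalence on tensoring with the unit of $\bD$.} For example, if $\bD$ is the $\iy$-category of modules over an $E_\iy$ ring $R$, the condition is that the grafting maps be $R$-homology equivalences.

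In Section \ref{sec:cts} we construct, for every pair $(\bC,\bD)$, a Day convolution on the functors that perceive the grafting maps as equivalences. In Section \ref{sec:source} we deduce the exact condition on $\bC$ when $\bD$ is distributive. Both sections work over an arbitrary base operad. In Section \ref{sec:target} we show that distributivity of $\bD$ is forced, and that it remains so if one asks merely for a symmetric monoidal structure but lets $\bC$ vary. One question is only partly answered: for the bare existence of $\Fun(\bC,\bD)^\ot$ as an operad, with $\bD$ fixed and not distributive, our condition is sufficient but not necessary (Example \ref{notnec}).

Several ideas in the proofs come from elsewhere. The condition on $\bC$ is the one suggested by Day's enriched promonoidal categories \cite{Day70}. Our construction is a monoidal localization in the manner of \cite{Day72}, and Krannich and Kupers \cite{KK} have used such localizations to restrict convolution of presheaves to a non-monoidal full subcategory. Detecting an obstruction on a composable pair of operations is the classical Giraud--Conduch\'e method, which also underlies \cite{Pis,BLR}.

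\section{The Day convolution operad of continuous functors}\label{sec:cts}

\begin{ntn}
``Operad'' means $\iy$-operad, and we use the 2017 numbering of \cite{HA}. Fix inaccessible cardinals $\lambda<\lambda'$. ``Small'' means $\lambda$-small. Operads are $\lambda'$-small, except for the enlargements of Recollection \ref{facts}(5), to which we apply our results with $\lambda'$ in the role of $\lambda$.

Fix a small operad $\bO$. All operads lie over $\bO$, the product $\X$ of operads is taken over $\bO$, and $\Alg_\bP(\bD)$ is the $\iy$-category of maps $\bP\to\bD$ over $\bO$. The symmetric monoidal case is $\bO=\Comm$. Throughout, $\bC$ is a small operad.

We write $\bD_x$ for the fiber of $\bD$ over a color $x$ of $\bO$, and $\bD^\ph(u_\bu;u)$ for the space of operations $(u_1,\dots,u_n)\to u$ over an operation $\ph:(x_1,\dots,x_n)\to x$. If $\bD$ is $\bO$-monoidal, then $\ph_!:\prod_r\bD_{x_r}\to\bD_x$ is the associated tensor product. In that case we call $\bD$ \emph{distributive} if its fibers have small colimits and each $\ph_!$ preserves them in each variable, and \emph{presentable} if in addition its fibers are presentable. A \emph{composable pair} $(\ph,\psi)$ consists of $\ph$ as above and $\psi:(x,y_1,\dots,y_k)\to z$, with $n,k\geq0$. Its composite is $\psi\ph$. Since inputs can be permuted, we lose nothing by always substituting into the first.

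Let $\Triv_x$ be the trivial operad over $x$. Let $\bT_\ph$ be the corolla, the operad with $n+1$ colors freely generated by one operation over $\ph$. Thus $\Alg_{\Triv_x}(\bD)\simeq\bD_x$, while $\Alg_{\bT_\ph}(\bD)$ is the $\iy$-category of operations over $\ph$, with fiber $\bD^\ph(u_\bu;u)$ over $(u_\bu,u)$. We have $\Alg_{\Triv_x\X\bC}(\bD)\simeq\Fun(\bC_x,\bD_x)$, so an algebra $B\in\Alg_{\bP\X\bC}(\bD)$ has an \emph{underlying functor} $B(p)$ for each color $p$ of $\bP$.

Finally, $\Top$ is the $\iy$-category of spaces, $h^a=\Map(a,-)$, and $W\ot v$ is the objectwise tensor of a space-valued functor $W$ with an object $v$.
\end{ntn}

\begin{dfn}
Let $\mc{K}$ be a family of full subcategories $\mc{K}_x\subseteq\Fun(\bC_x,\bD_x)$, closed under equivalence. A \emph{Day convolution on $\mc{K}$} is an operad $\bE$ with a map $\ev:\bE\X\bC\to\bD$ such that, for every $\bP$, the induced functor
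\[\Alg_\bP(\bE)\to\Alg_{\bP\X\bC}(\bD)\]
is fully faithful, with essential image the algebras whose underlying functors lie in $\mc{K}$. It is unique if it exists, and $\bE_x\simeq\mc{K}_x$. When $\mc{K}$ consists of all functors, we denote it by $\Fun(\bC,\bD)^\ot$.
\end{dfn}

\begin{obs}\label{sub}
The operad $\Fun(\bC,\bD)^\ot$ is the same thing as an exponential object in operads over $\bO$. Indeed, $\Fun(K,\Alg_\bP(-))$ is the $\iy$-category of algebras for $\bP\X_\Comm K^\amalg$ \cite[Theorem 2.4.3.18]{HA}, so the universal property for mapping spaces implies the one above.

Suppose that $\bD$ is a full suboperad of $\bV$ and that $\bE$ is a Day convolution on a family of $\bV$-valued functors. Then any full suboperad of $\bE$ consisting of $\bD$-valued functors is a Day convolution with target $\bD$.
\end{obs}

\begin{dfn}
Let $(\ph,\psi)$ be a composable pair, and let $a_r\in\bC_{x_r}$ and $b_s\in\bC_{y_s}$. The associated \emph{grafting map}, of \emph{type} $(\ph,\psi)$, is the morphism of $\Fun(\bC_z,\Top)$ given by composition:
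\[\gamma:\int^{c\in\bC_x}\bC^\ph(a_\bu;c)\X\bC^\psi(c,b_\bu;-)\to\bC^{\psi\ph}(a_\bu,b_\bu;-).\]
A functor $G:\bC_z\to\bD_z$ is \emph{continuous} if $\bD^\chi(u_\bu;G(-))$ is $\gamma$-local for every such $\gamma$, every operation $\chi$ obtained by substituting operations of $\bO$ into the inputs of $\psi\ph$, and every list $u_\bu$ of colors of $\bD$ over the inputs of $\chi$.

If $\bD$ is distributive, we call $\bC$ \emph{$\bD$-flat} if
\begin{equation}\label{flatmap}
\gamma\ot(\psi\ph)_!(u_\bu)
\end{equation}
is an equivalence for every grafting map $\gamma$, of any type $(\ph,\psi)$, and every list $u_\bu$ of objects of $\bD$ over the inputs of $\psi\ph$.
\end{dfn}

When $\bD$ is $\bO$-monoidal, it's enough to take $\chi=\psi\ph$ in the definition of continuity. So for distributive $\bD$, the continuous functors are those local for the maps \eqref{flatmap}, and $\bC$ is $\bD$-flat exactly when every functor is continuous. For $\bO=\Comm$, $\bD$-flatness just says that each $\gamma\ot 1_\bD$ is an equivalence.

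\begin{rec}\label{facts}
We'll use the following results from \cite{HA}.
\begin{enumerate}[(1)]
\item An operad $\bC$ is a full suboperad of its $\bO$-monoidal envelope, which is small if $\bC$ is. Every object of the envelope has the form $\ph_!(a_\bu)$ with the $a_r$ in $\bC$ \cite[\S 2.2.4]{HA}.

\item If $\bM$ is small and $\bO$-monoidal and $\bV$ is distributive, then $\Fun(\bM,\bV)^\ot$ exists and is $\bO$-monoidal. The functor $\ph_!(K_\bu)$ is the left Kan extension of $\ph_!\circ\prod_rK_r$ along $\ph_!:\prod_r\bM_{x_r}\to\bM_x$ \cite[\S 2.2.6, especially Proposition 2.2.6.16]{HA}. It follows that $\Fun(\bM,\bV)^\ot$ is distributive and that, naturally in all variables,
\begin{equation}\label{cells}
\ph_!(h^{m_1}\ot v_1,\dots,h^{m_n}\ot v_n)\simeq h^{\ph_!(m_\bu)}\ot\ph_!(v_\bu).
\end{equation}

\item If $j$ is a map of small operads and $\bV$ is distributive, then restriction of $\bV$-valued algebras along $j$ has a left adjoint $j_!$, computed by operadic colimits \cite[Definition 3.1.3.1, Corollary 3.1.3.5]{HA}. If $j$ is fully faithful, then so is $j_!$, because at a color in the image of $j$ the indexing category has a final object.

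\item Let $\bY$ be $\bO$-monoidal and let $\mb{Z}$ be a full suboperad. If the $\mb{Z}_x\subseteq\bY_x$ are coreflective and closed under the $\ph_!$, then $\mb{Z}$ is $\bO$-monoidal and $\Alg_\bP(\mb{Z})\subseteq\Alg_\bP(\bY)$ is coreflective. If instead they are reflective, with reflections $L$, and the $\ph_!$ preserve $L$-equivalences in each variable, then $\mb{Z}$ is $\bO$-monoidal with tensor products $L\ph_!$, and $\Alg_\bP(\mb{Z})\subseteq\Alg_\bP(\bY)$ is reflective. In both cases the adjoint is computed color by color \cite[Propositions 2.2.1.1 and 2.2.1.9]{HA}.

\item Every $\bO$-monoidal $\iy$-category has a fully faithful $\bO$-monoidal functor to some $\bV$ which is presentable relative to $\lambda'$ and is generated under colimits by the image. If the source is distributive, the functor can be chosen to preserve small colimits \cite[Proposition 4.8.1.10]{HA}.
\end{enumerate}
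\end{rec}

We will carve the Day convolution for $\bC$ out of the one for its envelope.

\begin{ntn}\label{setup}
Let $\bV$ be distributive, let $i:\bC\subseteq\bM$ be the envelope, and put $\bY=\Fun(\bM,\bV)^\ot$. Restriction $i^*:\bY_x\to\Fun(\bC_x,\bV_x)$ preserves colimits and has a fully faithful left adjoint $i_!$, with counit $\eps_A:i_!i^*A\to A$. For small $\bP$, the inclusion $j:\bP\X\bC\to\bP\X\bM$ is fully faithful, so
\[j^*:\Alg_\bP(\bY)\simeq\Alg_{\bP\X\bM}(\bV)\to\Alg_{\bP\X\bC}(\bV)\]
also has a fully faithful left adjoint $j_!$. A \emph{weak equivalence} is a morphism inverted by $i^*$ or $j^*$. Weak equivalences of algebras are detected color by color.

A \emph{basic cell} is an object $h^a\ot v$ of $\bY$ with $a$ in $\bC$. It is the image under $i_!$ of the functor on $\bC$ with the same name. A \emph{cell} is an object $\ph_!(A_\bu)$ in which the $A_r$ are basic cells.
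\end{ntn}

\begin{lem}\label{calc}
\begin{enumerate}[(a)]
\item For functors $F_r:\bC_{x_r}\to\bV_{x_r}$, there is a natural equivalence
\begin{equation}\label{coend}
i^*\ph_!(i_!F_\bu)\simeq\int^{a_\bu}\bC^\ph(a_\bu;-)\ot\ph_!(F_1a_1,\dots,F_na_n).
\end{equation}
\item Let $(\ph,\psi)$ be a composable pair, let $A_r=h^{a_r}\ot v_r$ and $B_s=h^{b_s}\ot w_s$ be basic cells, and let $A=\ph_!(A_\bu)$. Then the morphism $i^*\psi_!(\eps_A,B_\bu)$ is equivalent to $\gamma\ot(\psi\ph)_!(v_\bu,w_\bu)$, where $\gamma$ is the grafting map for $a_\bu$ and $b_\bu$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $i$ is fully faithful, $i^*h^{\ph_!(a_\bu)}\simeq\bC^\ph(a_\bu;-)$. Part (a) now follows from \eqref{cells} and the formula $i_!F\simeq\int^ah^a\ot F(a)$.

For (b), put $m=\ph_!(a_\bu)$ and $v=\ph_!(v_\bu)$, so that $A\simeq h^m\ot v$. Write $i^*h^m$ as its canonical colimit of corepresentables. This identifies $\eps_A$ with the map
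\[\colim_{f:m\to c}h^c\ot v\to h^m\ot v\]
given by precomposition with $f$, where $c$ ranges over $\bC_x$. By \eqref{cells}, the value of $\psi_!(\eps_A,B_\bu)$ at $d\in\bC_z$ is therefore the tensor of $\psi_!(v,w_\bu)$ with
\[\colim_{f:m\to c}\Map(\psi_!(c,b_\bu),d)\to\Map(\psi_!(m,b_\bu),d).\]
Here $f$ is an operation in $\bC^\ph(a_\bu;c)$, and precomposition with $\psi_!(f,b_\bu)$ is operadic composition with $f$. So this map is $\gamma$, naturally in $d$.
\end{proof}

The comparison of algebras will come from a formal lemma.

\begin{lem}\label{formal}
Let $\mc{A}_1\subseteq\mc{A}_0\subseteq\Alg_\bP(\bY)$ be full subcategories closed under equivalence. Suppose that $\mc{A}_0$ is coreflective in $\Alg_\bP(\bY)$ and that the counits are weak equivalences. Suppose also that $\mc{A}_1$ is reflective in $\mc{A}_0$ and that the reflection $L$ inverts weak equivalences. Then $j_!$ takes values in $\mc{A}_0$, and $j^*|\mc{A}_1$ is fully faithful. Its essential image contains every $B$ for which $j_!B\to Lj_!B$ is a weak equivalence.
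\end{lem}
\begin{proof}
The functor $\Map(j_!B,-)$ inverts weak equivalences. Hence $j_!B$ is a retract of its coreflection, and so lies in $\mc{A}_0$. It follows that $Lj_!$ is left adjoint to $j^*|\mc{A}_1$. The counit at $A$ is obtained by applying $L$ to the weak equivalence $j_!j^*A\to A$, so it is an equivalence. The unit at $B$ is $B\simeq j^*j_!B\to j^*Lj_!B$.
\end{proof}

\begin{prop}\label{pres}
Let $\bV$ be presentable. The continuous functors from $\bC$ to $\bV$ form a presentable $\bO$-monoidal $\iy$-category which has the universal property of a Day convolution for all small $\bP$. Its tensor products are obtained by reflecting \eqref{coend} into the continuous functors.
\end{prop}
\begin{proof}
Let $\bY'_x\subseteq\bY_x$ be the closure of the cells under small colimits. It is generated by a small set of cells, since we may take the coefficients $v_r$ from small generating sets. Thus $\bY'_x$ is presentable and coreflective. A tensor product of cells is a cell, so $\bY'$ is closed under the $\ph_!$. It also contains the image of $i_!$. Mapping out of the objects $i_!F$ then shows that the counits of the coreflection are weak equivalences.

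Let $S_z$ be the strongly saturated class of morphisms of $\bY'_z$ generated by the maps
\[\psi_!(\eps_A,B_1,\dots,B_k),\]
where $\psi$ is any operation with target $z$ and at least one input, and $A$ and the $B_s$ lie in $\bY'$. This expression preserves colimits in $A$ and in each $B_s$, so $S_z$ is generated by a small set of such maps in which all the arguments are cells. By absorbing the operations that define the $B_s$ into $\psi$, we may take the $B_s$ to be basic.

Each functor $\chi_!(-,B'_\bu)$, with the $B'_t$ in $\bY'$, preserves colimits and takes maps of the displayed form to maps of the same form. Hence it preserves $S$. By \cite[Proposition 5.5.4.15]{HTT} and Recollection \ref{facts}(4), the $S$-local objects form a presentable $\bO$-monoidal $\iy$-category $\bY''$, with reflection $L:\bY'\to\bY''$. Taking $\psi$ to be an identity shows that $S$ contains every $\eps_A$. By two-out-of-three, it contains every weak equivalence of $\bY'$.

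Next we identify the fibers of $\bY''$. The functor $i^*|\bY'_z$ preserves colimits, so it has a right adjoint $\rho$, which is fully faithful because the left adjoint $i_!$ is. The unit $K\to\rho i^*K$ is a weak equivalence whose target is local for weak equivalences. It is therefore an equivalence when $K$ is $S$-local. Moreover, $\rho G$ is $S$-local if and only if $G$ is local for the images under $i^*$ of the generators of $S$. By Lemma \ref{calc}(b), this says that $G$ is continuous. Thus $i^*$ identifies $\bY''_z$ with the continuous functors.

Now apply Lemma \ref{formal} with $\mc{A}_0=\Alg_\bP(\bY')$ and $\mc{A}_1=\Alg_\bP(\bY'')$, as Recollection \ref{facts}(4) allows. We find that
\[j^*:\Alg_\bP(\bY'')\to\Alg_{\bP\X\bC}(\bV)\]
is fully faithful. This functor is induced by $\bY''\X\bC\to\bY\X\bM\to\bV$, and the algebras in its image have continuous underlying functors. Conversely, suppose that $B$ has continuous underlying functors, and let $K=(j_!B)(p)$. Then $i^*K\simeq B(p)$ is continuous, so $K\to LK$ is the weak equivalence $K\to\rho i^*K$. By the lemma, $B$ is in the essential image.

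Finally, $i_!F\to\rho F$ is a weak equivalence. For continuous $F_r$ and $G$, we therefore have
\[\Map(L\ph_!(\rho F_\bu),\rho G)\simeq\Map(\ph_!(i_!F_\bu),\rho G)\simeq\Map(i^*\ph_!(i_!F_\bu),G),\]
which gives the formula for the tensor products.
\end{proof}

\begin{thm}\label{general}
For every small operad $\bC$ and every operad $\bD$, there is a Day convolution on the continuous functors from $\bC$ to $\bD$. If $\bD$ is a presentable $\bO$-monoidal $\iy$-category, then so is this Day convolution.

In particular, $\Fun(\bC,\bD)^\ot$ exists whenever all the spaces $\bD^\chi(u_\bu;u)$ are local for all components of the grafting maps of $\bC$.
\end{thm}
\begin{proof}
Apply Recollection \ref{facts}(5) to the envelope of $\bD$. This exhibits $\bD$ as a full suboperad of some $\bV$, presentable relative to $\lambda'$, which is generated under colimits by the objects $\theta_!(u_\bu)$ with $u_\bu$ in $\bD$. To test whether $G:\bC_z\to\bD_z$ is continuous as a functor to $\bV$, it suffices to use the maps \eqref{flatmap} whose arguments are among these generators. Such a map has the form $\gamma\ot\chi_!(u_\bu)$, where $\chi$ is obtained by substitution into $\psi\ph$ and $u_\bu$ is in $\bD$. Since
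\[\Map(W\ot\chi_!(u_\bu),G)\simeq\Nat(W,\bD^\chi(u_\bu;G(-))),\]
continuity in $\bV$ agrees with continuity in $\bD$. Proposition \ref{pres}, applied relative to $\lambda'$, and Observation \ref{sub} now give the Day convolution $\bE$.

If $\bD$ is presentable, the operad that Proposition \ref{pres} constructs for $\bD$ itself maps to $\bE$ by the universal property. This map induces equivalences on algebras over each $\Triv_x$ and $\bT_\ph$, so it is an equivalence.

For the last statement, recall that $\Nat(W,Z)$ is naturally a limit of spaces $\Map(W(c),Z(c'))$. The hypothesis thus makes every functor continuous.
\end{proof}

Taking $\bP=\bO$, we see that $\bO$-algebras for this Day convolution are the $\bC$-algebras in $\bD$ with continuous underlying functors.

We'll also need to know the operations in any Day convolution that happens to exist. For flat $\bC$, compare \cite[\S 3]{LNP}.

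\begin{lem}\label{mul}
Let $\bD$ be any operad, and let $\bE$ be a Day convolution on some family of functors from $\bC$ to $\bD$. Then $\ev$ induces an equivalence
\[\bE^\ph(F_\bu;G)\simeq\Nat\big(\bC^\ph(-;-),\,\bD^\ph(F_\bu(-);G(-))\big).\]
In particular, the left side is a limit of the spaces $\bD^\ph(F_\bu a_\bu;Gc)$, indexed by an $\iy$-category whose objects are the operations $a_\bu\to c$ over $\ph$.
\end{lem}
\begin{proof}
Embed $\bD$ in $\bV$ as in the previous proof. The left side is the fiber of $\Alg_{\bT_\ph\X\bC}(\bV)$ over $(F_\bu,G)$. Since $\bV$ has limits, $i^*$ has a fully faithful right adjoint $i_*$.

An object of $\Alg_{\bT_\ph}(\bY)$ is a list $(K_\bu,K)$ together with a morphism $\ph_!(K_\bu)\to K$. Let $\mc{A}_0$ consist of those with each $K_r$ in the image of $i_!$. It is coreflective, and the coreflection replaces $K_r$ by $i_!i^*K_r$. Let $\mc{A}_1\subseteq\mc{A}_0$ consist of those with $K$ in the image of $i_*$. It is reflective, and the reflection replaces $K$ by $i_*i^*K$. These counits and units are weak equivalences, and every weak equivalence in $\mc{A}_1$ is an equivalence. So Lemma \ref{formal} gives $\mc{A}_1\simeq\Alg_{\bT_\ph\X\bC}(\bV)$, and the fiber in question is
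\[\Map(\ph_!(i_!F_\bu),i_*G)\simeq\Map(i^*\ph_!(i_!F_\bu),G).\]
By \eqref{coend}, this is the stated space of natural transformations. The transformation attached to an algebra takes $f\in\bC^\ph(a_\bu;c)$ to the composite
\[\ph_!(F_\bu a_\bu)\to\ph_!(i_!F_\bu)(\ph_!a_\bu)\xrightarrow{f}\ph_!(i_!F_\bu)(c)\to G(c).\]
This is the action of $f$ on that algebra, so the equivalence is induced by $\ev$.
\end{proof}

\section{The condition on the source}\label{sec:source}

When the target is distributive, the sufficient condition we have found is also necessary.

\begin{thm}\label{source}
Let $\bC$ be a small operad and let $\bD$ be a distributive $\bO$-monoidal $\iy$-category. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Fun(\bC,\bD)^\ot$ exists.
\item $\Fun(\bC,\bD)^\ot$ exists and is a distributive $\bO$-monoidal $\iy$-category, with tensor products given by the coend in \eqref{coend}.
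\item $\bC$ is $\bD$-flat.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (iii). Choose an embedding $\bD\subseteq\bV$ as in Recollection \ref{facts}(5) that preserves small colimits. The map \eqref{flatmap} preserves colimits in each $u_r$ and $\bD$ generates $\bV$, so $\bC$ is $\bV$-flat. By Proposition \ref{pres}, $\Fun(\bC,\bV)^\ot$ exists and its tensor products are given by \eqref{coend}. The $\bD$-valued functors are closed under small colimits, and hence also under these tensor products. With Observation \ref{sub}, this gives (ii). Clearly (ii) implies (i).

Now assume (i), and use Notation \ref{setup} with $\bV=\bD$. Say that an algebra $X$, in $\Alg_\bP(\bY)$ or in $\Alg_{\bP\X\bC}(\bD)$, is \emph{free on} colors $p_1,\dots,p_l$ of $\bP$ if
\[\Map(X,X')\to\prod_t\Map(X(p_t),X'(p_t))\]
is an equivalence for all $X'$. We claim:
\begin{itemize}
\item[$(*)$] If $X\in\Alg_\bP(\bY)$ is free on $p_\bu$ and each $X(p_t)$ is in the image of $i_!$, then $j^*X$ is free on $p_\bu$.
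\end{itemize}
Indeed, $\Map(X,-)$ and $\Map(j_!j^*X,-)$ both invert weak equivalences, so the weak equivalence $j_!j^*X\to X$ is an equivalence. Hence
\[\Map(j^*X,j^*X')\simeq\Map(X,X')\simeq\prod_t\Map(i^*X(p_t),i^*X'(p_t)).\]
Since $j^*$ is essentially surjective, this proves $(*)$.

Let $(\ph,\psi)$ be a composable pair, and form the pushout $\bT=\bT_\ph\amalg_{\Triv_x}\bT_\psi$. Call the inputs of $\psi\ph$ its \emph{leaves}. Then
\[\Alg_\bT(\bY)\simeq\Alg_{\bT_\ph}(\bY)\X_{\bY_x}\Alg_{\bT_\psi}(\bY).\]
The same formula holds for the operad $\Fun(\bC,\bD)^\ot$, where it reads
\begin{equation}\label{glue}
\Alg_{\bT\X\bC}(\bD)\simeq\Alg_{\bT_\ph\X\bC}(\bD)\X_{\Fun(\bC_x,\bD_x)}\Alg_{\bT_\psi\X\bC}(\bD).
\end{equation}
Mapping spaces in a fiber product are fiber products of mapping spaces. So in either case, a pair whose two components are free on their inputs is free on the leaves.

Take basic cells $A_r$ and $B_s$ and put $A=\ph_!(A_\bu)$. Regard the cocartesian operations
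\begin{gather*}
X_\ph:A_\bu\to A,\qquad X_\psi:(A,B_\bu)\to\psi_!(A,B_\bu),\\
X'_\psi:(i_!i^*A,B_\bu)\to\psi_!(i_!i^*A,B_\bu)
\end{gather*}
as algebras in $\bY$ over corollas. Each is free on its inputs, so $X=(X_\ph,X_\psi)$ is free on the leaves of $\bT$. By $(*)$, so is $j^*X$. Also by $(*)$, the algebras $j^*X_\ph$ and $j^*X'_\psi$ are free on their inputs. They agree at the middle color, through the equivalence $i^*\eps_A$. By \eqref{glue} they therefore glue to a second $(\bT\X\bC)$-algebra which is free on the leaves.

The counit $\eps_A$ induces a morphism
\[(j^*X_\ph,j^*X'_\psi)\to j^*X.\]
It is an equivalence on the leaves, and both sides are free on the leaves, so it is an equivalence. Its component at the root is $i^*\psi_!(\eps_A,B_\bu)$. By Lemma \ref{calc}(b), every map \eqref{flatmap} arises in this way, which proves (iii).
\end{proof}

In the following examples, $\bO=\Comm$.

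\begin{exm}
For $\bD=\Top$ with the cartesian product, $\bD$-flatness is flatness. So Theorems \ref{general} and \ref{source} recover the fact that the exponentiable operads are the flat ones \cite{Hin,BLR}. Using $m$-truncated spaces instead, we find that $\Fun(\bC,\bD)^\ot$ exists for all $\bD$ with $m$-truncated spaces of operations if and only if the grafting maps become equivalences after $m$-truncation. For $m=0$ this is the symmetric form of the condition in \cite{Pis}.
\end{exm}

\begin{exm}
Let $\bD$ be the $\iy$-category of modules over an $E_\iy$ ring $R$. Then $\bC$ is $\bD$-flat if and only if its grafting maps are $R$-homology equivalences.

This is strictly weaker than flatness. For a space $Z$, consider the one-colored operad whose $n$-ary operations are the labelings by $Z$ of the edges of the complete graph on $n$ vertices. Composition substitutes a graph for a vertex, and copies the labels of the edges that met that vertex. The grafting map for $(n,k)=(0,1)$ is $Z\to *$, so this operad is flat only if $Z$ is contractible. But it is $\bD$-flat whenever $Z$ is $R$-acyclic, since all its spaces of operations are then $R$-acyclic. A noncontractible acyclic space works for every $R$.
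\end{exm}

\begin{exm}
Theorem \ref{general} is useful even when $\Fun(\bC,\bD)^\ot$ doesn't exist. Let $\bC$ be the injection operad, whose set $I(n)$ of $n$-ary operations consists of the injections $\{1,\dots,n\}\X\mathbb{N}\to\mathbb{N}$. For $n\geq1$, the left $I(1)$-set $I(n)$ is freely generated by any bijection, so the grafting maps are equivalences.

For $n=0$, the grafting map is $I(1+k)_{hI(1)}\to I(k)$. Its fiber over $f$ is the homotopy orbit space of the set of injections of $\mathbb{N}$ into the complement of the image of $f$. This fiber is empty if the complement is finite, and contractible otherwise. For $k=0$ we get an equivalence. For $k\geq1$ we get a copy of the inclusion $J\subsetneq I(1)$ of the injections with infinite complement.

So for presentable $\bD$, the $I(1)$-objects $G$ with $G\simeq\Map_{I(1)}(J,G)$ form a presentable symmetric monoidal $\iy$-category. Its commutative algebras are the algebras over the injection operad whose underlying objects have this property. This is an analog of the mirror image of the category of $S$-modules \cite[\S II.2]{EKMM}; compare also \cite{LS}.
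\end{exm}

\begin{exm}\label{notnec}
If $\bD$ is not distributive, $\Fun(\bC,\bD)^\ot$ can exist even though some functor is not continuous. Take $\bC=E_0$ and $\bD=\Triv$. There is a map $\bP\X E_0\to\Triv$, necessarily unique, exactly when $\bP$ has no nullary operations. So $\Fun(\bC,\bD)^\ot$ is the nonunital commutative operad. However, the grafting map for $(n,k)=(0,1)$ is $\emptyset\to *$, and the empty space of binary operations of $\bD$ is not local for it.
\end{exm}

\section{The condition on the target}\label{sec:target}

We now drop all assumptions on $\bD$ and try to recover its tensor product from $\bE=\Fun(\bC,\bD)^\ot$. The projection $\bD\X\bC\to\bD$ corresponds to a map of operads $\delta:\bD\to\bE$, which takes an object to a constant functor. For an operation $f$ of $\bC$ over $\ph$, we have $\ev(\delta\theta,f)\simeq\theta$, naturally in operations $\theta$ of $\bD$ over $\ph$. We'll use repeatedly that $\ev$ respects composition.

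\begin{lem}\label{retract}
Suppose that $\bE=\Fun(\bC,\bD)^\ot$ exists and is distributive.
\begin{enumerate}[(a)]
\item If $\bC_x$ is nonempty, then $\bD_x$ has small colimits.
\item If $\bC$ has an operation $f:a_\bu\to c$ over $\ph$, then $\bD^\ph(-;y)$ takes small colimits in each variable to limits. Moreover, each functor $\bD^\ph(u_\bu;-)$ is corepresented by an operation $\mu:u_\bu\to u$.
\item If $\bC$ also has an operation $g:(c,b_\bu)\to d$ over $\psi$, with the same $c$, then
\[\mu^*:\bD^\psi(u,w_\bu;y)\to\bD^{\psi\ph}(u_\bu,w_\bu;y)\]
is an equivalence for all $w_\bu$ and $y$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), choose $c\in\bC_x$. Evaluation at $c$ makes $\bD_x$ a retract of $\bE_x$. Thus $\bD_x$ is idempotent complete, since we can split an idempotent in $\bE_x$ and then apply the retraction. Given a small diagram $p$ in $\bD_x$, let $H=\colim\delta p$. Writing $\Nat(p,y)$ for the space of cocones on $p$ with vertex $y$, the composite
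\[\Nat(p,y)\to\Nat(\delta p,\delta y)\simeq\Map(H,\delta y)\to\Map(H(c),y)\to\Nat(p,y)\]
is the identity, naturally in $y$. So $\Nat(p,-)$ is a retract of a corepresentable functor, and by idempotent completeness it is corepresentable.

For (b), the maps $\delta$ and $\ev(-,f)$ exhibit $\bD^\ph(u_\bu;y)$ as a natural retract of $\bE^\ph(\delta u_\bu;\delta y)$. By (a), colimits in the relevant fibers of $\bE$ are computed objectwise, so $\delta$ preserves them. This proves the first claim. For the second, let $\nu:\delta u_\bu\to H$ be cocartesian over $\ph$. The retraction factors as
\[\bE^\ph(\delta u_\bu;\delta y)\simeq\Map(H,\delta y)\to\Map(H(c),y)\xrightarrow{\ev(\nu,f)^*}\bD^\ph(u_\bu;y).\]
So $\bD^\ph(u_\bu;-)$ is again a retract of a corepresentable functor.

For (c), the universal properties of $\mu$ and $\nu$ give $s:u\to H(c)$ and $t:H\to\delta u$ with
\[s\circ\mu\simeq\ev(\nu,f),\qquad t\circ\nu\simeq\delta\mu.\]
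Evaluating the second equivalence at $f$ gives $t_c\circ s\circ\mu\simeq\mu$, so $t_c\circ s\simeq\mathrm{id}_u$. Let $\sigma$ be the composite
\begin{align*}
\bD^{\psi\ph}(u_\bu,w_\bu;y)&\xrightarrow{\delta}\bE^{\psi\ph}(\delta u_\bu,\delta w_\bu;\delta y)\xrightarrow{(\nu^*)^{-1}}\bE^\psi(H,\delta w_\bu;\delta y)\\
&\xrightarrow{\ev(-,g)}\bD^\psi(H(c),w_\bu;y)\xrightarrow{s^*}\bD^\psi(u,w_\bu;y).
\end{align*}
Given $\theta$ in the source, put $\eta=(\nu^*)^{-1}\delta\theta$. Then, naturally in $\theta$,
\[\sigma(\theta)\circ\mu\simeq\ev(\eta,g)\circ\ev(\nu,f)\simeq\ev(\delta\theta,g\circ f)\simeq\theta.\]
In the other direction, $(\nu^*)^{-1}\delta(\zeta\circ\mu)\simeq\delta\zeta\circ t$. Hence $\sigma(\zeta\circ\mu)\simeq\zeta\circ t_c\circ s\simeq\zeta$, naturally in $\zeta$. So $\sigma$ is inverse to $\mu^*$.
\end{proof}

\begin{thm}\label{main}
Let $\bC$ be a small operad and let $\bD$ be any operad. Suppose that either
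\begin{enumerate}[(1)]
\item $\bO=\Comm$, $\bC$ is nonempty, and the underlying $\iy$-category of $\bD$ is not equivalent to $\Delta^0$; or
\item $\bO$ is arbitrary, and every composable pair in $\bO$ lifts to a composable pair in $\bC$.
\end{enumerate}
Then $\Fun(\bC,\bD)^\ot$ exists and is a distributive $\bO$-monoidal $\iy$-category if and only if $\bD$ is a distributive $\bO$-monoidal $\iy$-category and $\bC$ is $\bD$-flat.
\end{thm}
\begin{proof}
Given Theorem \ref{source}, we need only show that if $\bE=\Fun(\bC,\bD)^\ot$ exists and is distributive, then so is $\bD$.

In case (2), Lemma \ref{retract} applies to all colors, operations and composable pairs of $\bO$. Applying part (c) one input at a time shows that tuples of the operations $\mu$ are cocartesian edges of the category of operators of $\bD$. They supply cocartesian lifts of all active morphisms, and inert morphisms have such lifts by definition. Thus $\bD$ is $\bO$-monoidal, and it is distributive by (a) and (b).

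In case (1), we show that (2) holds. Suppose not. Then there are $n,k\geq0$ with the following property: if $\bC'$ is the full subcategory of $\bC$ on the targets of $n$-ary operations, no $(k+1)$-ary operation has its first input in $\bC'$. Note that any morphism with source in $\bC'$ has its target in $\bC'$. By Lemma \ref{retract}(a), $\bD$ has small colimits.

Let $U$ be the unit of $\bE$, and let $U'$ be the left Kan extension to $\bC$ of $U|\bC'$. The counit $U'\to U$ is an equivalence on $\bC'$, and $U'(c)$ is initial for $c\notin\bC'$. By Lemma \ref{mul}, the map of spaces of $n$-ary operations
\[\bE(U,\dots,U;U')\to\bE(U,\dots,U;U)\]
is an equivalence. Since $U^{\ot n}\simeq U$, it follows that $U$ is a retract of $U'$. Hence $U(c)$ is initial for $c\notin\bC'$.

Now apply Lemma \ref{mul} in arity $k+1$. For any $G$, the space $\Map(U^{\ot(k+1)},G)$ is a limit of spaces
\[\bD(U(c),U(b_1),\dots,U(b_k);G(d)),\]
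indexed by operations $(c,b_\bu)\to d$ of $\bC$. For each such operation $c\notin\bC'$, so $U(c)$ is initial, and the displayed space is contractible by Lemma \ref{retract}(b). Therefore $U\simeq U^{\ot(k+1)}$ is initial. By distributivity, every object $F\simeq F\ot U$ of $\bE$ is initial. The underlying $\iy$-category of $\bE$ is then equivalent to $\Delta^0$, and so is that of $\bD$, being a retract of it. This contradicts (1).
\end{proof}

Both exclusions in (1) are needed. If $\bC$ is empty, or if $\bC=\bD=\Triv$, then $\Fun(\bC,\bD)^\ot$ is the terminal symmetric monoidal $\iy$-category.

One might hope to weaken the hypothesis on $\bD$ by giving up compatibility with colimits in the conclusion. This can't be done uniformly in $\bC$, even for very simple sources.

\begin{thm}
Let $\bO=\Comm$. An operad $\bD$ is a distributive symmetric monoidal $\iy$-category if and only if $\Fun(\bC,\bD)^\ot$ is symmetric monoidal for every small partially ordered commutative monoid $\bC$.
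\end{thm}
\begin{proof}
The forward implication is Glasman's theorem. For the converse, taking $\bC=\{1\}$ shows that $\bD$ is symmetric monoidal.

Let $K$ be a small poset, and let $\bC$ be the disjoint union of posets $\{1\}\amalg K\amalg\{0\}$. Make it a commutative monoid with unit $1$ by declaring the product of any two elements other than $1$ to be $0$. By Lemma \ref{mul} and the Yoneda lemma, an operation $F_\bu\to G$ is a natural transformation
\[F_1(a_1)\ot\cdots\ot F_n(a_n)\to G(a_1\cdots a_n).\]
Since $0$ is an isolated point of $\bC$, the space of these is the product of a functor of $G(0)$ and a functor of $G|(\bC\setminus\{0\})$. Its category of elements is accordingly a product, and an initial object of a product has initial components. Hence $\ev$ exhibits
\begin{equation}\label{atzero}
(F_1\ot\cdots\ot F_n)(0)\simeq\colim_{a_1\cdots a_n=0}F_1(a_1)\ot\cdots\ot F_n(a_n).
\end{equation}
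In particular, this colimit exists.

For $n=0$, \eqref{atzero} says that the value $U(0)$ of the unit is an initial object $\emptyset$ of $\bD$. Given $u\in\bD$, let $N$ be the functor with value $u$ at $1$ and $\emptyset$ elsewhere. Then $(U\ot N)(0)\simeq N(0)$ is initial. The point $(0,1)$ is isolated in the indexing poset of \eqref{atzero}, so each $\Map(\emptyset\ot u,y)$ is a factor of a contractible space. Thus $\emptyset\ot u$ is initial for every $u$.

Now let $p:K\to\bD$ be a diagram, and let $F$ be its extension to $\bC$ by $\emptyset$. Let $I$ have value $1_\bD$ at $0$ and $\emptyset$ elsewhere, and put $H=F\ot I$. In \eqref{atzero} we may discard the components of the indexing poset on which the diagram is initial. For $F\ot I$ only $K\X\{0\}$ remains, so $H(0)$ is a colimit of $p$. In the same way,
\[(H\ot N)(0)\simeq H(0)\ot u,\qquad(F\ot I\ot N)(0)\simeq\colim_{a\in K}\,(p(a)\ot u).\]
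The universal operation out of $(F,I,N)$ is the composite of those out of $(F,I)$ and $(H,N)$, and $\ev$ respects composition. So the cocone $p(a)\ot u\to H(0)\ot u$ is a colimit cocone.

We have shown that $\bD$ has colimits indexed by small posets and that $-\ot u$ preserves them. These include small coproducts and pushouts, so $\bD$ is distributive by \cite[Propositions 4.4.2.6 and 4.4.2.7]{HTT}.
\end{proof}

\end{document}
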